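\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,slashed,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rout}{\mathrm{out}}
\newcommand{\rin}{\mathrm{in}}
\newcommand{\ras}{\mathrm{as}}
\newcommand{\rmod}{\mathrm{mod}}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\mP}[1]{\frac{\rd^4 #1}{(2\pi)^4}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\T}{T}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

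\title{A short proof of the existence of the modified scattering matrix\\
in low orders of perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duch defined a scattering matrix of Dollard--Kulish--Faddeev type in quantum
electrodynamics and in a scalar model, and proved that its first- and
second-order corrections have a strong adiabatic limit. We give a simpler proof
of this theorem. Instead of evaluating the Coulomb term, we differentiate it with
respect to the adiabatic parameter and show that the derivative is integrable,
using Cook's estimate for square-integrable potentials. All infrared
cancellations in the tree terms follow from one Taylor estimate for the current.
The argument treats both models at once, allows non-compactly supported data and
coinciding momenta, and includes the limits needed for the BRST invariance.
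\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The standard scattering matrix of quantum electrodynamics (QED) does not exist in
the Fock space. Charged particles radiate infinitely many soft photons
\cite{BN}, and their mutual interaction produces a divergent Coulomb phase. Kulish
and Faddeev \cite{KF} suggested removing both divergences by a modification of the
asymptotic dynamics, as Dollard \cite{Do64} had done in quantum mechanics.

Duch \cite{Du} gave this proposal a precise meaning in the Epstein--Glaser
framework \cite{EG}. He multiplied the Bogoliubov operator $S(g)$ by suitable
modifiers and conjectured that the product converges in every order of
perturbation theory when the switching function $g$ tends to $1$. The main theorem
of his paper, \cite[Thm.~6.1]{Du}, establishes strong convergence in the first two
orders, for QED and for a scalar model. We know of no other proof of it; see
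\cite{DD} for a review. Dollard's modification was combined with adiabatic
switching earlier, in potential scattering \cite{Do66,MS1} and in a model of QED
without recoil \cite{MS2}. Its Born expansion for the non-relativistic Coulomb
problem is studied in \cite{PU}.

The proof in \cite{Du} computes the limit separately for six classes of
second-order processes. It relies on a family of first-order bounds whose proof is
omitted \cite[Lemma~6.4]{Du}. The details are given for the scalar model and for
data of compact support in momentum space, and the computation for the M{\o}ller
scattering uses wave functions that vanish near coinciding momenta.

In this paper we prove the theorem in full generality, without using the lemmas
of \cite{Du}. Three observations replace the computations of the tree terms.
\begin{itemize}
\item For a small momentum transfer the current is close to the asymptotic
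current, and asymptotic currents commute. One inequality expressing this, a
quantitative form of the Bloch--Nordsieck approximation \cite{BN}, accounts for
the first order, the disconnected terms and all tree terms with soft photons.
\item The derivative of $g(\epsilon x)$ with respect to $\log\epsilon$ is a
rescaled function that vanishes at the origin. For such a switching function the
exchange of a photon that is not soft is small without any cancellation, by the
argument of Cook \cite{Co}. This argument uses only the spreading of a wave
packet, so coinciding momenta cause no difficulty.
\item In all the remaining tree terms the propagator is compensated by the volume
of the two-body phase space. They converge graph by graph, by dominated
convergence.
\end{itemize}
We keep four ideas from \cite{Du}: the subtraction of the ordinary product from
the time-ordered one, the localization of the switching function in momentum
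space, the separate treatment of the terms that mix the two modifiers, and the
symmetrization of the self-energy in its two vertices.

The paper is organized as follows. Sec.~\ref{sec:models} recalls the definitions.
In Sec.~\ref{sec:main} we state and prove the theorem, and Sec.~\ref{sec:summary}
is a summary. Appendix~\ref{sec:spreading} contains the standard estimate on the
spreading of wave packets.

\medskip
\noindent{\it Notation:}
\begin{itemize}\setlength\itemsep{0em}
\item The metric has signature $(+,-,-,-)$. We write $|x|$ for the Euclidean norm
and $\langle x\rangle=1+|x|$.
\item $E(\vec p)=(m^2+|\vec p|^2)^{1/2}$. The measure on either mass shell is
$\rd\mu(p)=\rd^3\vec p/((2\pi)^3\,2p^0)$. The velocity of a massive particle is
$w=p/p^0=(1,\vec w)$.
\item $\tilde F(q)=\int\rd^4x\,\re^{\ri q\cdot x}F(x)$ and
$\hat F(t,\vec\ell)=\int\rd^3\vec x\,\re^{\ri\vec\ell\cdot\vec x}F(t,\vec x)$. We
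set $F_\epsilon(x)=F(\epsilon x)$ and
$\tilde F_\epsilon(q)=\epsilon^{-4}\tilde F(q/\epsilon)$.
\item $D(x)=\delta(x^2)/(4\pi)$. Thus $\tilde D(k)$ is the principal value of
$-1/k^2$, and $\hat D(t,\vec k)=\sin(|\vec k||t|)/(2|\vec k|)$.
\item $\|\cdot\|$ is the positive-definite norm in the Fock space $\cH$. The norm
$\|\Phi\|_n$ is the sum of the norms of the derivatives of order at most $n$ of
the wave function of $\Phi$ in the momenta of the massive particles.
\item $X^{[n]}$ is the coefficient of $e^n$ in a formal power series $X$ in the
coupling constant $e$.
\end{itemize}

\section{Models and modified S-matrix}\label{sec:models}

In this section we collect the definitions of \cite{Du} in the form in which we
use them.

\subsection{Fields and currents}

Both models have the vertex $\cL=J^\mu A_\mu$. In QED,
$J^\mu=\no{\overline\psi\gamma^\mu\psi}$ is the current of a Dirac field of mass
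$m>0$, the potential $A_\mu$ is taken in the Feynman gauge, and $\cH$ also carries
the free ghost fields $c,\bar c$. In the scalar model, $J=\frac12\no{\psi^2}$ with
a real scalar field $\psi$ of mass $m$, and $A$ is a massless scalar field. In
that case the Lorentz indices are dropped and $g_{\mu\nu}$ is replaced with $-1$.
We call all massive particles electrons and all massless ones photons.

The domain $\cD_1$ is spanned by the vectors with a fixed number of particles
whose wave functions are smooth in the electron momenta $\vec p_i$, the photon
energies $k_j^0\in\R$ and the photon directions, and are Schwartz functions of
$(\vec p_i,k^0_j)$ uniformly in the directions.

The current $J$ consists of a part that creates a pair, a part that annihilates a
pair, and the sum $\sum_a j_a$ over the electrons of a one-particle operator $j$:
\begin{equation}\label{eq:j}
 (\hat j(t,\vec\ell)f)(\vec p)
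 =\re^{\ri t(E(\vec p)-E(\vec p-\vec\ell))}\,
 \Gamma(\vec p,\vec p-\vec\ell)\,f(\vec p-\vec\ell).
\end{equation}
Here $2E(\vec p\,')\Gamma(\vec p,\vec p\,')$ equals $1$ in the scalar model. In QED
it equals $\overline u(p)\gamma^\mu u(p')$ or $-\overline v(p')\gamma^\mu v(p)$,
according to the charge.\footnote{The signs are such that $J$ and $J_\ras$ carry
the same charge, as required in \cite[Sec.~5.2.3]{Du}.} The spinors are smooth,
with polynomially bounded derivatives. The diagonal value $\Gamma(\vec p,\vec p)$
is $1/(2p^0)$ or $\pm w^\mu$, and does not act on the spin.

A profile is a real function $\eta\in\cS(\R^4)$ with $\tilde\eta(0)=1$. For
$\#\in\{\rout,\rin,\ras\}$ the current $J_\#=\sum_a j_{\#,a}$ is built from the
operators of multiplication by
\begin{equation}\label{eq:j_out}
 j_{\rout/\rin}(p;x)=\Gamma(\vec p,\vec p)\int_0^\infty\rd t\,\eta(x\mp tw),
 \qquad j_\ras=j_\rout+j_\rin .
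\end{equation}
All these operators commute with one another, and
\begin{equation}\label{eq:j_as}
 \hat j_\ras(t,\vec\ell)=\re^{\ri t\,\vec w\cdot\vec\ell}\,
 \Gamma(\vec p,\vec p)\,\tilde\eta(-\vec w\cdot\vec\ell,-\vec\ell).
\end{equation}
A sector measure has the form $\hat\varrho=\varrho_0+Q\varrho_1$, where $Q$ is the
charge ($Q=0$ in the scalar model) and $\varrho_0,\varrho_1$ are finite signed
measures of compact support on the mass shell. The constraints on their total
masses play no role here. The sector current is
$\underline J(x)=\int\rd\hat\varrho(p)\,j_\rin(p;x)$, taken with the sign $+$ in
QED and with an additional factor $2m$ in the scalar model.

\subsection{Definition of modified S-matrix}

For $g\in\cS(\R^4)$ let $L=\int\rd^4x\,g(x)J^\mu(x)A_\mu(x)$. Define $L_\#$ and
$\underline L$ in the same way using $J_\#$ and $\underline J$, and set
\[
 C_{\#,\flat}=\ri\sum_{a\neq b}\int\rd^4x\,\rd^4y\;g(x)g(y)\,
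 g_{\mu\nu}D(x-y)\,j^\mu_{\#,a}(x)\,j^\nu_{\flat,b}(y).
\]
The modified S-matrix with adiabatic cutoff is the formal power series
\begin{equation}\label{eq:S_mod}
 S_\rmod(\eta,g)=\re^{-\ri e\underline L}\,
 \re^{-\ri eL_\rout}\,\re^{e^2C_{\rout,\rout}/2}\;S(g)\;
 \re^{-\ri eL_\rin}\,\re^{e^2C_{\rin,\rin}/2}\,\re^{\ri e\underline L},
\end{equation}
where $S(g)$ is the time-ordered exponential of $\ri eL$. In QED the extended
operator $S_\rmod(\eta,g,g_\mu)$ is obtained by writing $gA_\mu-g_\mu c$ in place
of $gA_\mu$ in all the vertices.

\subsection{Time-ordered product of two vertices}\label{sec:T}

We have $S(g)=\exp(\ri eL-\frac{e^2}{2}K(g,g))+O(e^3)$, where
\[
 K(h,g)=\int\rd^4x\,\rd^4y\;h(x)g(y)
 \Big(\T(\cL(x),\cL(y))-\tfrac12\cL(x)\cL(y)-\tfrac12\cL(y)\cL(x)\Big).
\]
As in \cite{Du}, the time-ordered products obey the Epstein--Glaser axioms,
including the discrete symmetries and the Ward identities, and a vacuum
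expectation value vanishes if no Feynman graph contributes to it. In the Wick
expansion of $K$ the term without contractions cancels. The terms with one
contraction, which we call the tree terms, are
\begin{align*}
 K_\ph&=\ri\int\rd^4x\,\rd^4y\;h(x)g(y)\,g_{\mu\nu}D(x-y)\,\no{J^\mu(x)J^\nu(y)},\\
 K_\el&=\frac12\int\rd^4x\,\rd^4y\;h(x)g(y)\sgn(x^0-y^0)\,
 \no{A_\mu(x)A_\nu(y)}\;[J^\mu(x),J^\nu(y)]_0,
\end{align*}
where $[\cdot,\cdot]_0$ is the commutator minus its vacuum expectation value. In
momentum space the internal line of a tree term is a polynomial times the
principal value of $1/(\ell^2-M^2)$, with $M=0$ or $M=m$.

The other terms, which we call the loop terms, have no legs, two photon legs or
two electron legs. We denote the Fourier transforms of their numerical
coefficients by $\Sigma_0$, $\Sigma_\ph$ and $\Sigma_\el$. We use two textbook
facts about them (see \cite[Chs.~3, 4]{Sch} for QED).
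\begin{itemize}
\item[(a)] For $q^2<4m^2$ the functions $\Sigma_0$ and $\Sigma_\ph$ are analytic
and equal to the corresponding time-ordered functions. There $\Sigma_\ph(q)$ equals
$\Pi(q^2)$ in the scalar model and $(q^2g^{\mu\nu}-q^\mu q^\nu)\Pi(q^2)$ in QED,
with $\Pi$ analytic.
\item[(b)] For small $s=q^2-m^2$ we have
$\Sigma_\el(q)=\Xi_0(s)+\slashed q\,\Xi_1(s)$, where each $\Xi_i$ is an analytic
function plus an analytic multiple of $s\log|s|$, and $\Xi_1=0$ in the scalar
model. At $s=0$ the function $\Sigma_\el$ equals the time-ordered function.
\end{itemize}
Indeed, in both models each $\Sigma$ is a covariant polynomial plus a subtracted
principal value dispersion integral. The spectral density vanishes below $4m^2$ in
case (a). In case (b) it is $s\,\theta(s)$ times a rational function that is
regular at $s=0$.

\section{First- and second-order corrections to S-matrix}\label{sec:main}

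\begin{thm}[{\cite[Thm.~6.1]{Du}}]\label{thm:main}
Consider QED or the scalar model with an arbitrary profile and sector measure. Let
$\Psi\in\cD_1$ and let $g\in\cS(\R^4)$ be real with $g(0)=1$.

\noindent(A) $\lim_{\epsilon\searrow0}\|S^{[1]}_\rmod(\eta,g_\epsilon)\Psi\|=0$.

\noindent(B) Suppose that
\begin{equation}\label{eq:norm}
 \Sigma_0(q)=O(|q|^5),\qquad\Sigma_\ph(q)=O(|q|^3),\qquad\Xi_0(0)+m\,\Xi_1(0)=0.
\end{equation}
Then there is a linear operator $S^{[2]}_\rmod(\eta):\cD_1\to\cH$, independent of
$g$, such that
\[
 \lim_{\epsilon\searrow0}
 \big\|\big(S^{[2]}_\rmod(\eta,g_\epsilon)-S^{[2]}_\rmod(\eta)\big)\Psi\big\|=0.
\]
Furthermore, in QED the vectors
$\partial_\lambda S^{[n]}_\rmod(\eta,g_\epsilon,\lambda g_{\mu,\epsilon})|_{\lambda=0}\Psi$,
$n=1,2$, converge in $\cH$ as $\epsilon\searrow0$ for all $g_\mu\in\cS(\R^4)$.
\end{thm}

By (a) and (b), the conditions \eqref{eq:norm} are the normalization conditions of
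\cite{Du}. The last one says that the self-energy vanishes on the mass shell. The
last assertion of the theorem is the one from which the BRST invariance of
$S^{[2]}_\rmod(\eta)$ is deduced in \cite{Du}.

From now on all operators are taken with the rescaled switching functions. Set
$\Delta=L-L_\ras$. The Baker--Campbell--Hausdorff formula applied to
Eq.~\eqref{eq:S_mod} gives $S^{[1]}_\rmod=\ri\Delta$ and
\begin{equation}\label{eq:second}
\begin{split}
 S^{[2]}_\rmod={}&-\tfrac12\Delta^2+\tfrac12[L_\rout-L_\rin+2\underline L,\Delta]\\
 &+\big(\tfrac12[L_\rout,L_\rin]-C_{\rout,\rin}\big)-\tfrac12\big(K-C_{\ras,\ras}\big).
\end{split}
\end{equation}
The same identities hold for the extended operator. The ghost field commutes with
$A_\mu$ and with the currents. Hence the $\lambda$-derivatives consist of terms of
the same form in which one uncontracted factor $gA_\mu$ is replaced with
$-g_\mu c$. To cover them, we allow a vertex with a photon leg to carry any
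switching function $h\in\cS(\R^4)$ and any massless field. This will make a
difference only at the end of Sec.~\ref{sec:loops}.

A Wick monomial acts as an integral operator in some of the arguments of a wave
function, followed by (anti)symmetrization. As the number of particles is bounded,
we may estimate these integral operators one at a time, and we suppress the other
arguments. We write $P_\rin$ and $P_\rout$ for the total momenta of the incoming and
outgoing legs of a monomial.

\subsection{Cutoff and kinematics}

Fix an even real function $\chi\in C_{\mathrm c}^\infty(\R^4)$ equal to $1$ near
the origin, and let $R=\epsilon^{-\kappa}$ with $\kappa>0$.

\begin{lem}\label{lem:cutoff}
Multiply $\tilde g,\tilde h,\tilde\eta$, and the wave function of $\Psi$ in each of
its arguments, by $\chi(\cdot/R)$. This changes each of the above terms, applied to
$\Psi$, by $O(\epsilon^N)$ for every $N$.
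\end{lem}
\begin{proof}
Up to spinors, the kernel of a monomial in $L$ or $K$ is the Fourier transform of
$g(x)$ or of $h(x)g(y)t(x-y)$, with $t$ tempered. It is polynomially bounded and
decreases rapidly in $P_\rout-P_\rin$. Since all energies are positive, the
monomial acts continuously on wave functions with polynomially weighted supremum
norms, and its bounds are Schwartz seminorms of the switching functions. The same
is true for the operators built from \eqref{eq:j_out}, because the seminorms of
$g\,j_\#(p;\cdot)$ are bounded, uniformly in $p$, by products of seminorms of $g$
and $\eta$. So every term is a sum of continuous multilinear functions of
$g,h,\eta,\Psi$. The rescaling costs a fixed power of $1/\epsilon$, whereas the
parts removed by the cutoff are $O(R^{-N})$ in every seminorm, for every $N$.
\end{proof}

Unless stated otherwise, this cutoff is in place. The seminorms of
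$g,h,\eta,\Psi$ remain bounded. We write $X\lesssim Y$, $Y\gtrsim X$ or
$X=\cO(Y)$ if $|X|\leq\const\,R^nY$ for small $\epsilon$, with $n$ independent of
$\kappa$. For example, $\log\epsilon\lesssim1$. Only finitely many exponents $n$
occur, and we choose $\kappa$ so small that $R^n\leq\epsilon^{-1/20}$ for all of
them. The boundary between soft and hard photons will be
\[
 \sigma=\epsilon^{4/5}.
\]
A quantity $\cO(\epsilon)$ is negligible in comparison with a quantity
$\gtrsim\sigma$.

With the cutoff, $P_\rout-P_\rin=\cO(\epsilon)$ for all monomials in $L$ and $K$.
In every vector that we encounter all momenta are $\cO(1)$, and $\Phi$ always
denotes such a vector. For an electron momentum $p$ and a photon momentum $k$ we
have
\begin{equation}\label{eq:kin}
 1-|\vec w|\geq\frac{m^2}{2(p^0)^2},\qquad p\cdot k\geq\frac{m^2k^0}{2p^0}.
\end{equation}

\begin{lem}\label{lem:kin}
Consider a monomial in $L$ or $K$ that has electron legs and does not annihilate
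$\Phi$. Either it has two incoming and two outgoing legs, or it has one incoming and
one outgoing electron and all its photons have energies $\cO(\epsilon)$.
\end{lem}
\begin{proof}
If the first alternative fails, then one side has at most one leg. Hence both
$P_\rin^2$ and $P_\rout^2$ are at most $m^2+\cO(\epsilon)$, and neither side
contains two electrons. The number of electron legs is even, so each side contains
exactly one. A photon $k$ and the electron $p$ on its side then satisfy
$p\cdot k\lesssim\epsilon$, and \eqref{eq:kin} applies.
\end{proof}

\subsection{First-order corrections}

\begin{lem}\label{lem:eikonal}
Let $Z$ be a product of one or two operators $\hat j_{a_i}(t_i,\vec\ell_i)$, which
may act on the same electron, with $|\vec\ell_i|\lesssim\delta\leq1$. Let $Z_\ras$
be the same product of the operators $\hat j_\ras$. Then
\[
 \|Z\Phi\|+\|Z_\ras\Phi\|\lesssim\|\Phi\|,\qquad
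 \|(Z-Z_\ras)\Phi\|\lesssim\Big(\delta+\delta^2\sum_i|t_i|\Big)\|\Phi\|_1 .
\]
\end{lem}
\begin{proof}
Compare Eqs.~\eqref{eq:j} and \eqref{eq:j_as}. The operator $Z$ shifts the
arguments of $\Phi$ by $\cO(\delta)$, which changes $\Phi$ by
$\cO(\delta)\|\Phi\|_1$, and multiplies the result by phases and matrices $\Gamma$.
By Taylor's formula each phase differs from that in $Z_\ras$ by
$\cO(\delta^2|t_i|)$, each $\Gamma$ differs from its diagonal value by
$\cO(\delta)$, and $\tilde\eta=1+\cO(\delta)$. All the factors are $\cO(1)$.
\end{proof}

We use the lemma in the representation by time and spatial momentum. In this
representation a vertex reads
\begin{equation}\label{eq:vertex}
 \int\frac{\rd t\,\rd^3\vec q}{(2\pi)^3}\,\hat g(\epsilon t,\vec q)\int\rd\mu(k)
 \Big(\re^{\ri tk^0}\mathsf a^*_\mu(k)\,\hat J^\mu(t,-\vec k-\epsilon\vec q)
 +\re^{-\ri tk^0}\mathsf a_\mu(k)\,\hat J^\mu(t,\vec k-\epsilon\vec q)\Big),
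\end{equation}
where $\mathsf a^*,\mathsf a$ create and annihilate photons. The integral over $t$
and $\vec q$ costs a factor $1/\epsilon$, and so does each power of $|t|$. By the
Cauchy--Schwarz inequality, a photon leg restricted to $k^0\lesssim\delta$ costs
$\mu(\{k^0\lesssim\delta\})^{1/2}\lesssim\delta$. Let $\delta\geq\epsilon$, and
consider a term with $n\leq2$ vertices, $n$ such legs and the electron operator
$Z-Z_\ras$. Applied to $\Phi$, it has norm
\begin{equation}\label{eq:count}
 \lesssim(\delta/\epsilon)^n\,(\delta^2/\epsilon)\,\|\Phi\|_1 .
\end{equation}

\begin{lem}\label{lem:first}
For $L'\in\{L_\rout,L_\rin,\underline L\}$ and $n=0,1$ we have
\[
 \|\Delta\Phi\|\lesssim\|\Phi\|,\qquad
 \|\Delta\Phi\|\lesssim\epsilon\,\|\Phi\|_1,\qquad
 \|L'\Phi\|_n\lesssim(\sigma/\epsilon)^2\,\|\Phi\|_n .
\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:kin}, the pair terms do not contribute to $L\Phi$, and the photon
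has energy $\cO(\epsilon)$. The same bound on the energy holds in $L_\ras\Phi$,
because $\tilde j_\ras(p;\ell)$ is supported in $p\cdot\ell=0$. The first two
inequalities now follow from Lemma~\ref{lem:eikonal} and the above counting with
$\delta=\epsilon$.

In $L_\rout$ the coefficients of $\mathsf a^*(k)$ and $\mathsf a(k)$ are
$\sum_a\phi(p_a,\pm k)$, where
\begin{align*}
 \phi(p,k)&=\Gamma(\vec p,\vec p)\int\rd^4z\,\eta(z)\int_0^\infty\rd t\;
 g_\epsilon(z+tw)\,\re^{\ri k\cdot(z+tw)}\\
 &=\Gamma(\vec p,\vec p)\int\mP q\,
 \frac{\ri\,\tilde g(q)\,\tilde\eta(k-\epsilon q)}{w\cdot(k-\epsilon q)+\ri0}.
\end{align*}
The first expression gives $|\phi|+|\nabla_{\vec p}\,\phi|\lesssim\sigma/\epsilon^2$
for $|k^0|\leq\sigma$. The second, with \eqref{eq:kin}, gives the bound
$\cO(1/|k^0|)$ for $\sigma<|k^0|\lesssim1$. The norm of this majorant in
$L^2(\rd\mu(k))$ is $\cO(\sigma^2/\epsilon^2)$. The same argument applies to
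$L_\rin$ and, after an integration with $\hat\varrho$, to $\underline L$.
\end{proof}

Hence $\|\Delta\Psi\|\lesssim\epsilon$, which proves Part (A) and the case $n=1$ of
the last assertion of Thm.~\ref{thm:main}. The lemma also shows that
$\Delta^2\Psi$, $L'\Delta\Psi$ and $\Delta L'\Psi$ are
$\cO(\sigma^2/\epsilon)=\cO(\epsilon^{3/5})$. So the first line of
Eq.~\eqref{eq:second} tends to zero.

\subsection{Second-order corrections}

The second line of Eq.~\eqref{eq:second} consists of the terms that mix the two
modifiers, the Coulomb term, the other tree terms and the loop terms.

\subsubsection{Mixed terms}

No cutoff is needed here. Since
$[A_\mu(x),A_\nu(0)]=2\ri g_{\mu\nu}\sgn(x^0)D(x)$, both $[L_\rout,L_\rin]$ and
$C_{\rout,\rin}$ are multiplication operators. They are sums of integrals of
$g_\epsilon(x)g_\epsilon(y)$ with respect to measures that do not depend on
$\epsilon$ and are dominated by
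$\delta((x-y)^2)\,|j_\rout(p_1;x)|\,|j_\rin(p_2;y)|$. For every $N$ the total mass
of the last measure is at most
\[
 \const\int_0^\infty\!\rd t_1\int_0^\infty\!\rd t_2\int\rd^4z\;\delta(z^2)\,
 \langle z-t_1w_1-t_2w_2\rangle^{-N}.
\]
For $z^2=0$ we have $\sqrt2\,|z-t_1w_1-t_2w_2|\geq\sum_it_i(1-|\vec w_i|)$. By
\eqref{eq:kin}, this distance bounds $t_1+t_2$, and therefore also $|z|$, up to a
polynomial in $p^0_1,p^0_2$. So the total mass is polynomially bounded in
$p_1,p_2$. By dominated convergence both operators converge on $\cD_1$, and the
limits do not depend on $g$.

\subsubsection{Coulomb term}

We combine $C_{\ras,\ras}$ with the part of $K_\ph$ in which no pair is created or
annihilated. The result is $X(g_\epsilon,g_\epsilon)$, where $X$ is the symmetric
bilinear map
\[
 X(h,g)=\ri\sum_{a\neq b}\int\rd^4x\,\rd^4y\;h(x)g(y)\,g_{\mu\nu}D(x-y)
 \Big(j^\mu_a(x)j^\nu_b(y)-j^\mu_{\ras,a}(x)j^\nu_{\ras,b}(y)\Big).
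\]

\begin{lem}\label{lem:coulomb}
Let $g,h\in\cS(\R^4)$ and $h(0)=0$. Then, without any cutoff,
$\|X(h_\epsilon,g_\epsilon)\Psi\|\leq\const\,\epsilon^{1/20}$.
\end{lem}

The lemma settles the Coulomb term. Indeed, $X(\cdot,\cdot)\Psi$ is continuous by
the proof of Lemma~\ref{lem:cutoff}, so
\[
 \epsilon\,\partial_\epsilon X(g_\epsilon,g_\epsilon)\Psi
 =2X(h_\epsilon,g_\epsilon)\Psi,\qquad h(x)=x^\mu\partial_\mu g(x).
\]
As $h(0)=0$, the derivative $\partial_\epsilon X(g_\epsilon,g_\epsilon)\Psi$ is
integrable at $\epsilon=0$ and the limit exists. Two switching functions $g,g'$ give
the same limit, because the difference
$X(g_\epsilon-g'_\epsilon,g_\epsilon+g'_\epsilon)\Psi$ tends to zero.

\begin{proof}[Proof of Lemma~\ref{lem:coulomb}]
Introduce the cutoff. It changes $h(0)$ by $O(\epsilon^N)$, so we still have
\begin{equation}\label{eq:h}
 |h_\epsilon(x)|\leq\const\,\min(1,\epsilon\langle x\rangle).
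\end{equation}
Split $D=D_<+D_>$ by restricting $\hat D(t,\vec k)$ to $|\vec k|\leq\sigma$ and to
$|\vec k|>\sigma$. In the contribution of $D_<$ both currents transfer momenta
$\cO(\sigma)$. The integral
$\int_{|\vec k|\leq\sigma}\rd^3\vec k/|\vec k|=2\pi\sigma^2$ costs as much as two
photon legs. By \eqref{eq:count}, this contribution is
$\cO(\sigma^4/\epsilon^3)=\cO(\epsilon^{1/5})$.

In the contribution of $D_>$ we estimate the two products of currents separately.
Let $\mathsf j$ be either $j$ or $j_\ras$. We may restrict the outgoing momenta to a
ball of radius $\cO(1)$, since the result is supported there. The potential
generated by the electron $b$ is
\begin{align*}
 B(x)&=\int\rd^4y\;D_>(x-y)\,g_\epsilon(y)\,\mathsf j_b(y)\Psi\\
 &=-\int\mP q\,\tilde g(q)
 \int_{|\vec\ell-\epsilon\vec q|>\sigma}\frac{\rd^3\vec\ell}{(2\pi)^3}\,
 \frac{\re^{\ri(\ell-\epsilon q)\cdot x}}{(\ell-\epsilon q)^2}\;
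 \hat{\mathsf j}_b(0,\vec\ell)\Psi,
\end{align*}
where $\ell^0=E(\vec p_b)-E(\vec p_b-\vec\ell)$ or
$\ell^0=\vec w_b\cdot\vec\ell$, respectively. In both cases
$-\ell^2\gtrsim|\vec\ell|^2$ by \eqref{eq:kin}. As $|\vec\ell|\geq\sigma/2$, also
$|(\ell-\epsilon q)^2|\gtrsim|\vec\ell|^2$. The Plancherel theorem for fixed $q$
gives
\[
 \int\rd^3\vec x\;\|B(t,\vec x)\|^2
 \lesssim\int_{|\vec\ell|\geq\sigma/2}\frac{\rd^3\vec\ell}{|\vec\ell|^4}
 \lesssim\frac1\sigma
\]
uniformly in $t$. The same bound holds for the derivatives of $B$ in $\vec p_a$,
which act only on $\Psi$. We now apply Lemma~\ref{lem:spreading} to the electron $a$
at each time $t=x^0$. With \eqref{eq:h} we obtain
\begin{align*}
 \Big\|\int\rd^4x\;h_\epsilon(x)\,\mathsf j_a(x)B(x)\Big\|
 &\lesssim\sigma^{-1/2}\int\rd t\;
 \sup_{\vec x}\,|h_\epsilon(x)|\,\langle x\rangle^{-3/2}\\
 &\lesssim\sigma^{-1/2}\int\rd t\;\min\big(|t|^{-3/2},\epsilon|t|^{-1/2}\big)
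 \lesssim(\epsilon/\sigma)^{1/2}=\epsilon^{1/10}.\qedhere
\end{align*}
\end{proof}

\subsubsection{Other tree terms}

By Lemma~\ref{lem:kin}, the remaining tree terms describe the emission or
absorption of two photons by an electron, the Compton scattering, and two-to-two
processes in which a pair is created or annihilated. We call soft the terms of the
first kind and the part of the Compton term in which the outgoing photon has energy
at most $\sigma$. The rest is called hard.

\medskip\noindent{\it Soft terms.} These belong to $K_\el$, and both of their
photons have energies $\cO(\sigma)$. For the Compton term this follows from
$P_\rin^2=P_\rout^2+\cO(\epsilon)$ and \eqref{eq:kin}. Write the two vertices as in
\eqref{eq:vertex}. The part of
$[\hat J(t_1,\vec\ell_1),\hat J(t_2,\vec\ell_2)]_0$ that preserves the number of
electrons has two pieces.

The first piece is
$\sum_a[\hat j_a(t_1,\vec\ell_1),\hat j_a(t_2,\vec\ell_2)]$. The asymptotic currents
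commute, so each summand is a difference of two operators of the form $Z-Z_\ras$. By
\eqref{eq:count} the contribution is $\cO(\sigma^4/\epsilon^3)$.

The second piece comes from the commutators of the pair terms. It is a sum of
one-particle operators that shift the momentum by $\vec\ell_1+\vec\ell_2$ and
multiply by $\cO(1)\,\re^{\ri t_1\omega_1+\ri t_2\omega_2}$. The prefactor does not
depend on time, and $|\omega_1|\geq2m$ is the energy of a pair. One integration by
parts shows that the integral of
$\sgn(t_1-t_2)\,\hat h(\epsilon t_1,\vec q)\,\re^{\ri t_1(\omega_1\pm k^0)}$ over
$t_1$ is $\cO(1)$. The other vertex and the two legs then give
$\cO(\sigma^2/\epsilon)$. Thus the soft terms tend to zero.

\medskip\noindent{\it Hard terms.} Let $f$ be the incoming wave function. Each hard
term produces an outgoing wave function of $p_1,p_2$ of the form
\begin{equation}\label{eq:hard}
 \int\mP{q}\mP{q'}\,\tilde g(q)\tilde h(q')\int\rd\nu_P(p_1',p_2')\,
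 \frac{\mathcal N\,f(p_1',p_2')}{(\ell-\epsilon q)^2-M^2},
 \qquad P=p_1+p_2-\epsilon q-\epsilon q'.
\end{equation}
Here $\ell$ is the signed sum of the two external momenta at the vertex carrying
$g$. The numerator $\mathcal N$ is a continuous, polynomially bounded function of
the momenta and $\epsilon q$. The measure
$\rd\nu_P=\delta(P-p_1'-p_2')\,\rd\mu(p_1')\rd\mu(p_2')$ is the two-body phase
space. In the rest frame of $P$ it is a uniform measure on a sphere, with total mass
$\const\,|\vec p_1{}'|/\sqrt{P^2}$.

Set $s=P^2-m^2$. For the Compton term $s\gtrsim\sigma$ by \eqref{eq:kin}, and the
mass of $\nu_P$ is $\const\,s/P^2$. In the other terms one side contains two
electrons, so $s\geq2m^2$, and the mass of $\nu_P$ is bounded. In all cases this
mass is at most $\const\,s$. We claim that
\begin{equation}\label{eq:denominator}
 |(\ell-\epsilon q)^2-M^2|\geq\const\,s/(P^0)^2
\end{equation}
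with a positive constant independent of $\epsilon$. As $s\gtrsim\sigma$, errors
$\cO(\epsilon)$ do not affect this inequality. If $M=0$, then
$\ell^2=P^2+\cO(\epsilon)$, and \eqref{eq:denominator} holds since $P^0\geq m$. If
$M=m$, then $|\ell^2-m^2|=2p\cdot k$, where $p$ and $k$ are the electron and the
photon at the vertex. Let $r$ be the other momentum on the same side as $k$. Then
$4k^0r^0\geq2k\cdot r\geq s-\cO(\epsilon)$. All energies are at most $2P^0$, so
\eqref{eq:denominator} follows from \eqref{eq:kin}.

In particular, no principal value is needed in \eqref{eq:hard}. The factors $s$
cancel, and the inner integral is bounded by
$\const\,(1+p_1^0+p_2^0)^{-N}$ for every $N$, uniformly in $q,q',\epsilon$. If
$(p_1+p_2)^2\notin\{m^2,4m^2\}$, it converges by continuity to its value at
$\epsilon=0$, with the cutoffs removed. By dominated convergence, \eqref{eq:hard}
converges in $L^2$ to $g(0)h(0)$ times a function that does not depend on $g$
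and~$h$.

\subsubsection{Loop terms}\label{sec:loops}

Let $\ell_1,\ell_2$ be the external momenta at the two vertices, counted as
outgoing. Up to spinors, a loop term has the kernel
\begin{equation}\label{eq:loop}
 \int\mP q\;\tilde h_\epsilon(\ell_1-q)\,\tilde g_\epsilon(\ell_2+q)\,\Sigma(q).
\end{equation}
It vanishes unless $\ell_1+\ell_2=\cO(\epsilon)$, and it is bounded by
$\const\,\epsilon^{-4}$ times the supremum of $|\Sigma(q)|$ over
$q=\ell_1+\cO(\epsilon)$.

Suppose first that there are $n\in\{0,2\}$ legs, all incoming or all outgoing. They
must be photons of energy $\cO(\epsilon)$. By \eqref{eq:norm} the kernel is
$\cO(\epsilon^{-4}\epsilon^{5-n})$. Each leg costs $\cO(\epsilon)$, so the term is
$\cO(\epsilon)$.

Now let $\ell_1=p$ and $\ell_2=-p'$, where $p$ is outgoing, $p'$ is incoming and both
have mass $M\in\{0,m\}$. By (a), (b) and \eqref{eq:norm},
\begin{equation}\label{eq:Sigma}
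 \Sigma(q)=\Xi_1(0)(\slashed q-m)+s\,\alpha(q)+s\log|s|\,\beta(q),\qquad s=q^2-M^2,
\end{equation}
where $\alpha$, $\beta$ and their gradients are $\cO(1)$. For $M=0$ only the term
with $\alpha$ is present.

If $h=g$, the weight in \eqref{eq:loop} is invariant under the reflection
$q\mapsto q'=p+p'-q$. We may therefore replace $\Sigma(q)$ with
$\frac12(\Sigma(q)+\Sigma(q'))$. The first term of \eqref{eq:Sigma} drops out,
because $\overline u(p)(\slashed p+\slashed p'-2m)u(p')=0$. The same happens for the
opposite charge, where $\Sigma(-q)$ stands between the spinors $v$. For the other
terms note that $s$, $s'=q'^2-M^2$ and $q-q'$ are $\cO(\epsilon)$, while
\[
 s+s'=-2(p-q)\cdot(q-p')=\cO(\epsilon^2).
\]
The functions $s$ and $s\log|s|$ are odd, and near zero they have the modulus of
continuity $\const\,\delta|\log\delta|$. Hence the symmetrized $\Sigma$ is
$\cO(\epsilon^2)$ and the kernel is $\cO(\epsilon^{-2})$. The set
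$p'=p+\cO(\epsilon)$ has measure $\cO(\epsilon^3/(p^0+\epsilon))$, and the incoming
wave function is bounded. So the outgoing wave function is
$\cO(\epsilon/(p^0+\epsilon))$, and its norm is $\cO(\epsilon)$ for both values of
$M$. We conclude that the loop terms in $S^{[2]}_\rmod$ tend to zero.

The only term left is the one with $M=0$ and $h\neq g$, which occurs in the
$\lambda$-derivative in QED. Here
$\Sigma(q)=-2p\cdot(p-q)\,\alpha(p)+\cO(\epsilon^2)$, and the remainder is
negligible by the estimate just given. The first term gives the kernel
$-2\ri\epsilon\,\alpha(p)\,p^\mu\tilde G_{\mu,\epsilon}(p-p')$ with
$G_\mu=g\,\partial_\mu h$. On the light cone $\alpha$ is a polynomial, so we may
remove the cutoff as in Lemma~\ref{lem:cutoff}. If $f$ is the incoming wave function
and $F(\vec p)=f(p)/(2|\vec p|)$, the outgoing wave function is
\[
 -2\ri\,\alpha(p)\,p^\mu\int\frac{\rd^3\vec r}{(2\pi)^3}\;
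 \tilde G_\mu\Big(\frac{|\vec p|-|\vec p-\epsilon\vec r|}{\epsilon},\vec r\Big)\,
 F(\vec p-\epsilon\vec r).
\]
The first argument of $\tilde G_\mu$ tends to $\vec p\cdot\vec r/|\vec p|$, and $F$
belongs to $L^2(\rd^3\vec p)$ with any polynomial weight. By the continuity of
translations and dominated convergence, the integral converges in these weighted
spaces. The prefactor is a polynomial that vanishes at $p=0$, so the whole expression
converges in $L^2(\rd\mu)$. This completes the proof of Thm.~\ref{thm:main}.\qed

\section{Summary and outlook}\label{sec:summary}

The proof uses only two cancellations: Lemma~\ref{lem:eikonal} for soft photons and
the reflection symmetry of the self-energy terms. The soft estimates require
$\sigma^4\ll\epsilon^3$ and the hard ones require $\epsilon\ll\sigma$, so any
$\sigma=\epsilon^\theta$ with $3/4<\theta<1$ would serve. The argument does not give
a closed expression for the limit of the Coulomb term. Such an expression is not part
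of the theorem; for the scalar model it can be found in \cite[Sec.~6.2.6]{Du}. The
conjecture of \cite{Du} in higher orders, where soft and hard photons occur in the
same graph, is not addressed here.

\appendix
\section{Spreading of wave packets}\label{sec:spreading}

The following lemma is a form of the familiar decay of solutions of the
Klein--Gordon equation \cite[Sec.~XI.3]{RS}. We include a proof, based on the
standard squaring argument for oscillatory integrals \cite[Ch.~VIII]{St}, to show
that the constants are polynomial in $R$.

\begin{lem}\label{lem:spreading}
Let $\mathsf j\in\{j,j_\ras\}$, $x=(t,\vec x)$, and let $B(\vec x)$ be one-electron
wave functions supported in a common ball $|\vec p|\lesssim1$. Then
\[
 \Big\|\int\rd^3\vec x\;\mathsf j(x)B(\vec x)\Big\|^2
 \lesssim\int\rd^3\vec x\;\langle x\rangle^{-3}\,\|B(\vec x)\|_4^2,
\]
where the norm on the left is taken over $|\vec p|\lesssim1$.
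\end{lem}
\begin{proof}
Up to spinor factors,
$(j(x)f)(p)=\re^{\ri p\cdot x}\int\rd\mu(p')\,\re^{-\ri p'\cdot x}f(p')$. By the
Plancherel theorem, the case $\mathsf j=j$ reduces to the bound
\[
 \Big|\int\rd^3\vec p\;\re^{-\ri p\cdot x}f(\vec p)\Big|^2
 \lesssim\langle x\rangle^{-3}\,\|f\|_4^2 .
\]
This is clear for $|x|\leq1$. For $|\vec x|\geq2|t|$ the gradient of the phase has
length at least $|\vec x|/2$, and two integrations by parts suffice. For
$|\vec x|\leq2|t|$ we write the left-hand side as
\[
 \int\rd^3\vec\ell\;\re^{\ri\vec\ell\cdot\vec x}\int\rd^3\vec p\;
 \re^{-\ri t(E(\vec p+\vec\ell)-E(\vec p))}f(\vec p+\vec\ell)\,\overline{f(\vec p)}.
\]
The function $(E(\vec p+\vec\ell)-E(\vec p))/|\vec\ell|$ has bounded derivatives in
$\vec p$. Its gradient has length $\gtrsim1$, because the Hessian of $E$ is at least
$m^2/E^3$. After four integrations by parts the inner integral is
$\cO(\langle t\vec\ell\rangle^{-4})\|f\|_4^2$, and the integral over $\vec\ell$ gives
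the factor $|t|^{-3}$.

For $\mathsf j=j_\ras$, Eq.~\eqref{eq:j_out} gives
$|j_\ras(p;x)|\leq\const\,\langle\vec x-t\vec w\rangle^{-4}$. Since $|\vec w|<1$ and
$\rd^3\vec p=m^{-2}E^5\,\rd^3\vec w$, we have
\[
 \int\rd^3\vec x\;|j_\ras(p;x)|\lesssim1,\qquad
 \int_{|\vec p|\lesssim1}\rd^3\vec p\;|j_\ras(p;x)|\lesssim\langle x\rangle^{-3}.
\]
The claim follows from the Cauchy--Schwarz inequality with the weight $|j_\ras|$ and
the Sobolev inequality $\sup|f|\lesssim\|f\|_4$.
\end{proof}

\begin{thebibliography}{99}\setlength\itemsep{0em}
\bibitem{BN} F.~Bloch and A.~Nordsieck, \emph{Note on the radiation field of the
electron}, Phys. Rev. \textbf{52} (1937) 54.
\bibitem{Co} J.~M.~Cook, \emph{Convergence to the M{\o}ller wave-matrix}, J. Math.
and Phys. \textbf{36} (1957) 82.
\bibitem{Do64} J.~D.~Dollard, \emph{Asymptotic convergence and the Coulomb
interaction}, J. Math. Phys. \textbf{5} (1964) 729.
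\bibitem{Do66} J.~D.~Dollard, \emph{Adiabatic switching in the Schr\"odinger theory
of scattering}, J. Math. Phys. \textbf{7} (1966) 802.
\bibitem{Du} P.~Duch, \emph{Infrared problem in perturbative quantum field theory},
Rev. Math. Phys. \textbf{33} (2021) 2150032, arXiv:1906.00940.
\bibitem{DD} P.~Duch and W.~Dybalski, \emph{Infrared problem in quantum
electrodynamics}, arXiv:2307.06114.
\bibitem{EG} H.~Epstein and V.~Glaser, \emph{The role of locality in perturbation
theory}, Ann. Inst. H. Poincar\'e A \textbf{19} (1973) 211.
\bibitem{KF} P.~P.~Kulish and L.~D.~Faddeev, \emph{Asymptotic conditions and infrared
divergences in quantum electrodynamics}, Theor. Math. Phys. \textbf{4} (1970) 745.
\bibitem{MS1} G.~Morchio and F.~Strocchi, \emph{Dynamics of Dollard asymptotic
variables. Asymptotic fields in Coulomb scattering}, arXiv:1410.5612.
\bibitem{MS2} G.~Morchio and F.~Strocchi, \emph{The infrared problem in QED: A lesson
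from a model with Coulomb interaction and realistic photon emission},
arXiv:1410.7289.
\bibitem{PU} K.~Prabhu and S.~Upadhyay, \emph{Infrared finite scattering theory:
Non-relativistic Coulomb scattering}, arXiv:2611.29691.
\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics III:
Scattering Theory}, Academic Press, 1979.
\bibitem{Sch} G.~Scharf, \emph{Finite Quantum Electrodynamics: The Causal Approach},
2nd ed., Springer, 1995.
\bibitem{St} E.~M.~Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\end{thebibliography}

\end{document}
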